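\documentclass[centertags,12pt]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\divi}{{\rm div}}

\begin{document}

\title[Maximal curves with an automorphism of order $p$]
{$\mathbb{F}_{p^2}$-maximal curves with an automorphism of order $p$
are cyclic quotients of the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Math. Subj. Class.}: Primary 11G20; Secondary 14G15, 14H37}

\begin{abstract}
Let $p$ be a prime and let $\F$ be the field with $p^2$ elements. Bartoli,
Montanucci and Torres proved that an $\F$-maximal curve of genus $g\geq 2$
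with more than $84(g-1)$ automorphisms is Galois-covered by the Hermitian
curve. We give a short proof, uniform in $p$, of a more precise statement:
an $\F$-maximal curve of positive genus with an $\F$-automorphism of order
$p$ is $\F$-isomorphic to $y^m=x^p+x$ for some divisor $m$ of $p+1$. The
only theorem on maximal curves that the proof uses is the fundamental linear
equivalence $pQ+\Phi(Q)\sim(p+1)P$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

All curves in this paper are projective, non-singular and geometrically
irreducible, and an affine equation stands for its non-singular model. Let
$q$ be a power of a prime $p$. A curve $\cX$ of genus $g$ over $\F_{q^2}$ is
{\em $\F_{q^2}$-maximal} when it has as many rational points as the
Hasse-Weil bound allows, namely
$$
|\cX(\F_{q^2})|=q^2+1+2gq\, .
$$
The basic example is the Hermitian curve $y^{q+1}=x^q+x$, which R\"uck and
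Stichtenoth \cite{RS} characterized as the only maximal curve of genus
$q(q-1)/2$. A general reference is \cite[Ch. 10]{HKT}.

Maximality passes from a curve to every curve that it covers over
$\F_{q^2}$ \cite{Lachaud}, so the quotients of the Hermitian curve are
maximal. Not every maximal curve is covered by the Hermitian curve. The first
counterexamples, for $q>8$ a cube, are due to Giulietti and Korchm\'aros
\cite{GK}, and Beelen, Montanucci and Niemann \cite{BMN} recently found one
for $q=11$. For $q=p$, however, a large automorphism group forces a covering.

\begin{theorem}[Bartoli, Montanucci and Torres {\cite[Thm. 1.1]{BMT}}]
\label{main}
Let $\F=\F_{p^2}$ with $p$ prime. Suppose that $\cX$ is an $\F$-maximal curve
of genus $g\geq 2$ whose group $\aut(\cX)$ of $\F$-automorphisms has order
greater than $84(g-1)$. Then there is a Galois covering of $\cX$, defined
over $\F$, by the Hermitian curve $\cH_{p+1}: y^{p+1}=x^p+x$.
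\end{theorem}

The proof in \cite{BMT} runs through the possible configurations of short
orbits of $\aut(\cX)$, applying the Riemann-Hurwitz formula in a number of
subcases. It relies on the Korchm\'aros-Torres genus bound \cite{KT}, on the
determination of the maximal curves of the two largest genera, and on
classification results over $\F_{25}$ and $\F_{49}$. It also uses a theorem
of Garcia and Tafazolian (\cite{GT}, see \cite[Thm. 2.1]{BMT}), which
identifies $\cX$ when its quotient by a group of order $p$ is rational. In
later work, Tafazolian \cite{Taf} determined the maximal curves in odd
characteristic whose automorphism group is transitive on the rational points.
Ma and Wang \cite[Thm. C]{MW} classified those with $q\geq 125$ and more than
$\sqrt{q}\,|\cX(\F_{q^2})|$ automorphisms. For $q=p$, the latter hypothesis
is more restrictive than that of Theorem \ref{main}.

Our aim is to give a short proof of Theorem \ref{main} which uses none of
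these results. The hypothesis $|\aut(\cX)|>84(g-1)$ will serve only to
provide one automorphism of order $p$, and this turns out to be enough to
find the equation of the curve.

\begin{theorem}\label{wild}
Let $\F=\F_{p^2}$ with $p$ prime. An $\F$-maximal curve of genus $g\geq 1$
which has an $\F$-automorphism of order $p$ is $\F$-isomorphic to
$$
\cH_m:\ y^m=x^p+x
$$
for some divisor $m\geq 2$ of $p+1$.
\end{theorem}

The idea is as follows. An automorphism $\sigma$ of order $p$ fixes a
rational point $P$. The operator $\sigma-1$ lowers every pole order at $P$
which is prime to $p$ by the same amount $s$. Maximality makes $p+1$ a
non-gap at $P$, and every positive integer below $p$ is prime to $p$, so the
operator can be iterated. This determines the Riemann-Roch space of $(p+1)P$,
and the equation of $\cX$ is then obtained by differentiating the functions
in that space.

The closest earlier work is that of Fuhrmann, Garcia and Torres
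\cite[Thm. 2.3]{FGT}, who characterized $\cH_m$ by its non-gaps at a rational
point, using St\"ohr-Voloch theory. Their theorem could be quoted once the
non-gaps are known, but we give direct arguments instead. The basis
\eqref{basis} below, and the observation that the ramification points of $x$
are rational and totally ramified, occur in the proof of
\cite[Prop. 2.1]{FGT}. Identity \eqref{frob} is the Frobenius
non-classicality condition, and differentiating it is a familiar step in that
theory; see \cite{HV}. The local computation in Lemma \ref{local} is standard
in ramification theory; see \cite[Ch. IV]{Serre}, and \cite{Kon} for the link
between ramification jumps and non-gaps. The action of a $p$-group by
translations on a function of least pole order is also exploited in
\cite[\S 17]{MW}.

\section{Preliminary results}\label{s2}

From now on $\F=\F_{p^2}$ with $p$ prime, and $K$ is an algebraic closure of
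$\F$. Points of a curve $\cX$ over $\F$ are taken over $K$, and
{\em rational} points are those defined over $\F$. We write $v_Q$ for the
valuation at a point $Q$, and $\Phi$ for the Frobenius map of $\cX$ relative
to $\F$. Thus $\Phi$ is a permutation of the points which fixes exactly the
rational ones, and $f(\Phi(Q))=f(Q)^{p^2}$ if $f\in\F(\cX)$ is regular at
$Q$.

Apart from elementary facts on function fields \cite{Sti}, we quote two
classical results. The first is the Hurwitz bound for groups of order prime
to the characteristic.

\begin{theorem}[{\cite[Thm. 11.56]{HKT}}]\label{hurwitz}
Let $G$ be a group of automorphisms of a curve of genus $g\geq 2$ over $K$.
Then $G$ is finite, and if $p\nmid |G|$ then $|G|\leq 84(g-1)$.
\end{theorem}

The second expresses the fact that Frobenius acts as multiplication by $-p$
on the Jacobian of an $\F$-maximal curve.

\begin{theorem}[{\cite[Cor. 1.2]{FGT}}]\label{fund}
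Let $\cX$ be an $\F$-maximal curve and $P\in\cX(\F)$. Then
$pQ+\Phi(Q)\sim(p+1)P$ for every point $Q$ of $\cX$.
\end{theorem}

The covering in Theorem \ref{main} will be the following well-known one.

\begin{lemma}\label{cover}
If $p+1=mn$, then $\cH_m$ is the quotient of $\cH_{p+1}$ by a cyclic group of
$\F$-automorphisms of order $n$.
\end{lemma}

\begin{proof}
The field $\F$ contains $n$ distinct $n$-th roots of unity $\zeta$. The $n$
automorphisms $(x,y)\mapsto(x,\zeta y)$ of $\F(\cH_{p+1})=\F(x,y)$ fix the
subfield $\F(x,y^n)\cong\F(\cH_m)$. This subfield has index at most $n$, so
it is their fixed field.
\end{proof}

For the rest of this section, $\cX$ is an $\F$-maximal curve of genus
$g\geq 1$ and $P$ is a rational point. Let $L(kP)\subset\F(\cX)$ be the
Riemann-Roch space of $kP$ over $\F$; its $K$-span is the Riemann-Roch space
over $K$. Let $H$ be the semigroup of {\em non-gaps} at $P$, that is, of the
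integers $k\geq 0$ such that $kP$ is the pole divisor of a non-zero function.
Such a function can always be chosen in $\F(\cX)$. Since $g\geq 1$, distinct
points are not linearly equivalent, and so $1\notin H$.

For each point $Q\neq P$, Theorem \ref{fund} provides $f_Q\in K(\cX)$ with
\begin{equation}\label{fQ}
\divi(f_Q)=pQ+\Phi(Q)-(p+1)P\, .
\end{equation}
Here $\Phi(Q)\neq P$, and therefore $p+1\in H$.

\begin{lemma}\label{fQlemma}
Let $Q\neq P$ be a point of $\cX$.
\begin{enumerate}
\item[\rm(1)] We have $v_Q(df_Q)\geq p$.
\item[\rm(2)] Let $x$ be a function whose only pole is $P$. If $Q$ is
rational and $f_Q\in K[x]$, then $Q$ is the only zero of $x-x(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $f_Q=t^ph$, where $t$ is a local parameter at $Q$ and $h$ is
regular at $Q$. Then $df_Q=t^p\,dh$.

(2) If $x(Q')=x(Q)$, then $f_Q(Q')=f_Q(Q)=0$, and $Q'=Q$ by \eqref{fQ}.
\end{proof}

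\begin{lemma}\label{local}
Let $\sigma$ be an $\F$-automorphism of $\cX$ of order $p$ which fixes $P$,
and put $\Delta f=f\circ\sigma-f$. There is an integer $s\geq 1$ with the
following properties.
\begin{enumerate}
\item[\rm(1)] For every non-zero function $f$ we have
$v_P(\Delta f)\geq v_P(f)+s$, with equality if $p\nmid v_P(f)$.
\item[\rm(2)] If $k\in H$ and $p\nmid k$, then $k-s\in H$.
\item[\rm(3)] If $k\in H$ and $0<k<p$, then $s\mid k$ and $s\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t$ be a local parameter at $P$. The leading coefficient of
$t\circ\sigma\in K[[t]]$ is a $p$-th root of unity, hence equals $1$. As
$\sigma$ is not the identity, $t\circ\sigma=t(1+ct^s+\cdots)$ for some
$s\geq 1$ and $c\neq 0$. Then
$$
\Delta(t^i)=ic\,t^{i+s}+\text{terms of higher order}\qquad(i\in\mathbb Z)\, ,
$$
and the claim follows by expanding $f$ in powers of $t$.

(2) Let $f$ have pole divisor $kP$. Then $\Delta f$ is regular outside $P$,
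and $v_P(\Delta f)=s-k$ by (1). In particular $\Delta f\neq 0$, so
$k-s\geq 0$ and $k-s\in H$.

(3) By (2), we can keep subtracting $s$ from $k$ without leaving $H$ for as
long as the current value is positive. Since $H$ has no negative element, the
sequence $k,k-s,k-2s,\ldots$ reaches $0$, and the term before $0$ is $s$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{wild}}\label{s3}

Let $\cX$ be an $\F$-maximal curve of genus $g\geq 1$ with an
$\F$-automorphism $\sigma$ of order $p$. Since $|\cX(\F)|\equiv 1\pmod p$,
there is a rational point $P$ fixed by $\sigma$. We use the notation $H$,
$f_Q$, $\Delta$, $s$ of Section \ref{s2} for this point.

To prove that $\cX\cong\cH_m$ over $\F$, for a divisor $m$ of $p+1$, it is
enough to find two functions in $\F(\cX)$ with pole divisors $mP$ and $pP$
which satisfy the equation of $\cH_m$. Indeed, their degrees are coprime, so
they generate $\F(\cX)$.

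\subsection{Case $s=1$}\label{s3.1}

\begin{lemma}\label{herm}
If $s=1$, then $\cX$ is $\F$-isomorphic to $\cH_{p+1}$.
\end{lemma}

\begin{proof}
Since $p+1\in H$ and $1\notin H$, Lemma \ref{local}(2),(3) shows that the
non-gaps up to $p+1$ are $0$, $p$, $p+1$. Thus $L((p+1)P)$ has a basis
$1,y,x$ with these pole orders. For $Q\neq P$ we can scale $f_Q$ so that
$$
f_Q=x-x(Q)-\alpha_Q\,(y-y(Q))\, ,\qquad \alpha_Q\in K\, .
$$
Let $e=v_Q(y-y(Q))$, so that $1\leq e\leq p$. If $e=p$, then $pQ\sim pP$, and
\eqref{fQ} gives $\Phi(Q)\sim P$, which is impossible. Hence $e<p$, so
$dy\neq 0$ and $v_Q(dy)=e-1<p$.

Put $u=dx/dy\in\F(\cX)$. By Lemma \ref{fQlemma}(1), the function
$u-\alpha_Q=df_Q/dy$ vanishes at $Q$. Therefore $u$ is regular at every
$Q\neq P$, with $u(Q)=\alpha_Q$. The equalities $f_Q(\Phi(Q))=0$, for all
$Q\neq P$, now say that
\begin{equation}\label{frob}
x^{p^2}-x=u\,(y^{p^2}-y)\, .
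\end{equation}
In particular $u$ has pole order $p^2(p+1)-p^3=p^2$ at $P$. Differentiating
\eqref{frob} gives $-dx=(y^{p^2}-y)\,du-u\,dy$, that is, $du=0$. As $\F$ is
perfect, $u=z^p$ for some $z\in\F(\cX)$. The pole divisor of $z$ is $pP$, so
$z=ay+b$ with $a,b\in\F$ and $a\neq 0$.

Set $w=ax$. Multiplying \eqref{frob} by $a$, we obtain
$w^{p^2}-w=z^p(z^{p^2}-z)$, or equivalently
$$
(w^p+w-z^{p+1})^p=w^p+w-z^{p+1}\, .
$$
Thus $w^p+w-z^{p+1}$ is a constant in $\F_p$. By surjectivity of the trace,
it equals $\gamma^p+\gamma$ for some $\gamma\in\F$. Then
$z^{p+1}=(w-\gamma)^p+(w-\gamma)$, as required.
\end{proof}

\subsection{Case $s\geq 2$}\label{s3.2}

We first show that $\cX$ is an Artin-Schreier cover of the projective line.

\begin{lemma}\label{AS}
If $s\geq 2$, then $p+1=ns$ for some integer $n$. Moreover, there are
$x,y\in\F(\cX)$ with pole divisors $sP$ and $pP$ such that $\Delta x=1$,
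$\Delta y=0$,
\begin{equation}\label{basis}
L((p+1)P)=\langle 1,x,\ldots,x^n,y\rangle\, ,
\end{equation}
and $x^p-x=F(y)$ for a polynomial $F$ over $\F$ of degree $s$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}(2), $p+1-s$ is a non-gap, and it is less than $p$.
Either it is $0$, so that $s=p+1$, or Lemma \ref{local}(3) applies to it. In
both cases $s\in H$ and $p+1=ns$ for some $n$. By Lemma \ref{local}(3) again,
the non-gaps up to $p+1$ are $0,s,2s,\ldots,ns$ and possibly $p$. Take
$x\in\F(\cX)$ with pole divisor $sP$. Since $p\nmid s$, Lemma \ref{local}(1)
shows that $\Delta x$ is a non-zero constant in $\F$. We scale $x$ so that
$\Delta x=1$.

Suppose that $p\notin H$. Then every $f_Q$ lies in $K[x]$, and by Lemma
\ref{fQlemma}(2) the map $x:\cX(\F)\setminus\{P\}\to\F$ is injective. This
contradicts $|\cX(\F)|>p^2+1$. Hence $p\in H$.

By Lemma \ref{local}(1), $\Delta$ induces an $\F$-linear map
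$$
L(pP)\longrightarrow L((p-s)P)\, .
$$
The dimensions of these spaces differ by at least $2$, because $p+1-s$ and
$p$ are distinct non-gaps. So the kernel contains a non-constant function
$y$. The field $\F(y)$ has index at most $p$ in $\F(\cX)$, and it lies in the
fixed field of $\sigma$, which has index $p$. Thus $\F(y)$ is that fixed
field, and $y$ has pole divisor $pP$. This gives \eqref{basis}.

Finally, $x^p-x$ is fixed by $\sigma$ and has pole divisor $spP$. It is
therefore a polynomial of degree $s$ in $y$ over $\F$.
\end{proof}

\begin{lemma}\label{hs}
If $s\geq 2$, then $\cX$ is $\F$-isomorphic to $\cH_s$.
\end{lemma}

\begin{proof}
Let $x,y,F$ be as in Lemma \ref{AS}. As $p\nmid s$, the derivative $F'$ has
degree $s-1\geq 1$. So there is a point $Q\neq P$ with $F'(y(Q))=0$, and
$dx=-F'(y)\,dy$ vanishes at $Q$. On the other hand, the $p$ points
$\sigma^i(Q)$ are distinct because $\Delta x=1$, and they are zeros of
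$y-y(Q)$ because $\Delta y=0$. Since $y$ has degree $p$, these zeros are
simple. Hence $dy$ does not vanish at $Q$.

By \eqref{basis}, $f_Q=A(x)+\beta y$ for some polynomial $A$ over $K$ and
some $\beta\in K$. The differential $df_Q=A'(x)\,dx+\beta\,dy$ vanishes at
$Q$ by Lemma \ref{fQlemma}(1), which forces $\beta=0$. Now $dx$ is defined
over $\F$, so it vanishes at $\Phi(Q)$ as well, and then so does
$df_Q=A'(x)\,dx$. Thus $\Phi(Q)$ is a multiple zero of $f_Q$. By \eqref{fQ},
this means that $\Phi(Q)=Q$.

Since $Q$ is rational, we may subtract constants in $\F$ from $x$ and $y$,
changing $F$ accordingly, so that $x(Q)=y(Q)=0$. By Lemma \ref{fQlemma}(2),
$Q$ is the only zero of $x$, and so $v_Q(x)=s$. Hence $F(y)=x^p-x$ vanishes
to order $s$ at $Q$, while $v_Q(y)=1$ and $\deg F=s$. It follows that
$$
x^p-x=cy^s\qquad\text{for some } c\in\F^*\, .
$$

It remains to remove $c$. As $y$ has $p$ zeros and $|\cX(\F)|>p+1$, there is
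a rational point $R\neq P$ with $y(R)\neq 0$. We rescale $y$, and with it
$c$, so that $y(R)=1$. Then $c=x(R)^p-x(R)$ with $x(R)\in\F$, whence
$c^p=-c$. The function $w=-x/c$ now satisfies $w^p+w=(x^p-x)/c=y^s$.
\end{proof}

Lemmas \ref{herm}, \ref{AS} and \ref{hs} together prove Theorem \ref{wild}.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{hurwitz}, $p$ divides $|\aut(\cX)|$, so $\aut(\cX)$ contains
an element of order $p$. By Theorem \ref{wild}, $\cX$ is $\F$-isomorphic to
$\cH_m$ for some divisor $m$ of $p+1$. Lemma \ref{cover} gives a Galois
covering $\cH_{p+1}\to\cX$ over $\F$, which is cyclic of degree $(p+1)/m$.
\end{proof}

\section{On the hypotheses of Theorem \ref{main}}\label{s4}

Combining Theorem \ref{wild} with the known automorphism groups of the curves
$\cH_m$, we can list exactly the curves to which Theorem \ref{main} applies.

\begin{corollary}\label{equiv}
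For an $\F$-maximal curve $\cX$ of genus $g\geq 2$, the following are
equivalent:
\begin{enumerate}
\item[\rm(1)] $|\aut(\cX)|>84(g-1)$;
\item[\rm(2)] $p$ divides $|\aut(\cX)|$;
\item[\rm(3)] $\cX$ is $\F$-isomorphic to $\cH_m$ for some divisor $m$ of
$p+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorems \ref{hurwitz} and \ref{wild} give
(1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3), so that $2g=(m-1)(p-1)$.
Over $K$, the curve $\cH_m$ has $mp(p^2-1)$ automorphisms if $m<p+1$, and
$p^3(p^3+1)(p^2-1)$ if $m=p+1$ \cite[Thms. 12.11, 12.24]{HKT}. Every
automorphism of an $\F$-maximal curve of genus at least $2$ is defined over
$\F$ \cite[Thm. 3.10]{GSY}. For $p\geq 7$ we get
$|\aut(\cX)|\geq 56m(p-1)>84g$. For $p\leq 5$, the pairs $(p,m)$ with
$g\geq 2$ are $(3,4)$, $(5,2)$, $(5,3)$ and $(5,6)$. The group orders are
then $6048$, $240$, $360$ and $378000$, while $84(g-1)$ equals $168$, $84$,
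$252$ and $756$.
\end{proof}

\begin{remark}
The strict inequality in Theorem \ref{main} cannot be relaxed. By a separate
result of \cite[\S 4]{BMT}, which is neither used nor reproved here, the
Fricke-Macbeath curve is $\F_{71^2}$-maximal, has exactly $84(g-1)$
automorphisms, and is not a Galois quotient of $\cH_{72}$.

Nor can $p$ be replaced by an arbitrary prime power $q$, as the
Giulietti-Korchm\'aros curves show \cite{GK}. In our argument the first
obstruction is Lemma \ref{local}(3): for $q>p$, the descent from $q+1$ may
stop at a positive multiple of $p$ smaller than $q$.
\end{remark}

\end{document}
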